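\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ort}{\mathrm{O}}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}

\title[Theta lifts of generic representations: a short proof]
{Theta lifts of generic representations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F27, 11F70}

\begin{document}

\begin{abstract}
Baki\'c computed the theta lifts, on all levels, of the generic representations of symplectic and even orthogonal groups over a nonarchimedean local field of characteristic $0$. We give a short proof of his theorem. It treats all Witt towers at once, and it needs neither the local Langlands correspondence nor the known description of the lifts of tempered representations. The main step is a dimension count which carries the irreducibility of an induced representation across the correspondence.
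\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Baki\'c \cite{Ba} on theta lifts of generic representations for the dual pair $(\Sp(W),\Ort(V))$ over a nonarchimedean local field $\F$ of characteristic $0$.

Fix $\epsilon=\pm1$. Let $G_n$ and $H_m$ be the isometry groups of a $(-\epsilon)$-Hermitian space $W_n$ and an $\epsilon$-Hermitian space $V_m$ of even dimensions $n$ and $m$. The Weil representation of $G_n\times H_m$ attaches to an irreducible representation $\pi$ of $G_n$ its full lift $\Theta_l(\pi)$, a representation of $H_m$ which we index by the odd integer $l=n+\epsilon-m$. By Howe duality, a non-zero $\Theta_l(\pi)$ has a single irreducible quotient $\theta_l(\pi)$.

Starting from the work of Kudla \cite{Ku}, these lifts were determined by Mui\'c \cite{Mu08} for discrete series and by Atobe and Gan \cite{AG} for tempered representations. The generic case is reduced to the tempered one by the following result; the notation is explained in Section \ref{sec:preli}.

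\begin{Thm}[{\cite[Theorems 1.2 and 5.1]{Ba}}]
\label{thm:main}
Suppose that
\[
\pi=L(\chi_V\delta_r\nu^{s_r},\dotsc,\chi_V\delta_1\nu^{s_1};\pi_0),\qquad s_r\geq\dotsb\geq s_1>0,
\]
is a generic representation of $G_n$, and that $l$ is odd with $\theta_l(\pi)\neq0$. Then:
\begin{enumerate}[(i)]
\item $\chi_W\delta_r\nu^{s_r}\times\dotsm\times\chi_W\delta_1\nu^{s_1}\rtimes\theta_l(\pi_0)\twoheadrightarrow\theta_l(\pi)$.
\item If $\theta_l(\pi_0)=L(\chi_W\delta'_k\nu^{s'_k},\dotsc,\chi_W\delta'_1\nu^{s'_1};\tau)$, then
\[
\theta_l(\pi)=L(\chi_W\delta_r\nu^{s_r},\dotsc,\chi_W\delta_1\nu^{s_1},\chi_W\delta'_k\nu^{s'_k},\dotsc,\chi_W\delta'_1\nu^{s'_1};\tau).
\]
\end{enumerate}
\end{Thm}

The proof in \cite{Ba} uses \cite{Mu08}, \cite{AG} (hence the local Langlands correspondence), the conservation relation, and reducibility criteria for standard modules. It has to find out which subquotient of $\Theta_l(\pi_0)$ gives rise to $\theta_l(\pi)$, and for the higher lifts it does so in five cases, according to the tower and the parameter of $\pi_0$. Baki\'c and Hanzer later treated the metaplectic group \cite{BH1}, and then all irreducible representations \cite{BH2}, again building on \cite{AG}. Lanard and M\'inguez \cite{LM} recast the formulas of \cite{AG} and \cite{BH2} as a single algorithm, taking those formulas as input. Hanzer \cite{Ha25} has shown that $\Theta_l(\pi_0)$ is irreducible or zero for $l<0$. We use none of these results.

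From the theory of theta correspondence we take only Howe duality, Kudla's filtration and the mixed model. Genericity enters twice: it makes the standard module $\chi_V\Pi\rtimes\pi_0$ of $\pi$ irreducible, and it forces $l\leq1$. The rest of the argument works whenever these two conditions hold, and consists of two steps.

First, Kudla's filtration gives an \emph{isomorphism}
\[
\Theta_l(\pi)\cong\chi_W\Pi\rtimes\Theta_l(\pi_0),
\]
where \cite{Ba} has an epimorphism from right to left. Thus $\chi_W\Pi\rtimes\theta_l(\pi_0)$ is a quotient of $\Theta_l(\pi)$, and (i) follows without any knowledge of the subquotients of $\Theta_l(\pi_0)$.

Second, the only factors of $\Pi$ which could spoil (ii) are those whose segments end below $e=-\frac{l+1}{2}$. If all factors are of this kind, then $\chi_W\Pi^\vee\rtimes\theta_l(\pi_0)$ is \emph{irreducible}. Indeed, $\Theta_l(\pi)$ maps onto it, and also maps into it with image $\theta_l(\pi)$; lifting back to $G_n$ shows that these two maps are proportional.

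Several of the ideas have earlier sources. The epimorphism behind the first step is in \cite{Ku}, \cite{Mu08} and \cite[Corollary 5.3]{AG}. The use of Ext groups in this subject is due to Adams, Prasad and Savin \cite{APS}. Chen and Zou \cite{CZ} obtain an isomorphism like ours for cuspidal representations and segments of length two which avoid two critical characters. They also prove that certain full lifts are irreducible by exhibiting the small lift as both a quotient and a subrepresentation. Replacing a factor of $\Pi$ by its contragredient, and running the correspondence in both directions, are devices from \cite{Ba}. Lemma \ref{lem:langlands}, Proposition \ref{prop:vanish} and Lemma \ref{lem:ends} are essentially known, and we include their proofs. We have not seen the second step (Proposition \ref{prop:irred}) elsewhere.

Section \ref{sec:preli} collects the facts we need about classical groups, and Section \ref{sec:theta} derives the isomorphism from Kudla's filtration. Section \ref{sec:first} deals with first occurrence. In Section \ref{sec:lifts} we restate the theorem in the generality in which we prove it, and settle part (i). Part (ii) is proved in Section \ref{sec:higher}.

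\section{Preliminaries}
\label{sec:preli}

\subsection{Groups}
For $\epsilon=1$ the space $W_n$ is symplectic and $V_m$ is quadratic; for $\epsilon=-1$ it is the other way round. Each space varies in a fixed, arbitrary Witt tower. The quadratic discriminant characters $\chi_W$ and $\chi_V$ depend only on the towers, and are trivial for symplectic spaces. We write $\GL_k=\GL_k(\F)$ and $\nu=\lvert\det\rvert$. The stabilizers of $k$-dimensional isotropic subspaces are denoted by $P_k\subset G_n$ and $Q_k\subset H_m$; their Levi factors are $\GL_k\times G_{n-2k}$ and $\GL_k\times H_{m-2k}$. Everything in this section applies to $H_m$ as well as to $G_n$.

\subsection{Representations}
Representations are smooth and complex. Parabolic induction ($\times$, $\rtimes$) and the Jacquet functors $R_P$ are normalized, and ${}^\vee$ denotes the contragredient. For second adjointness, the Bernstein centre and Casselman's criterion we refer to \cite{Re}.

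Let $\rho$ be an irreducible unitary cuspidal representation of a general linear group, and let $a,b$ be real numbers with $b-a\in\Z_{\geq0}$. We identify the \emph{segment} $\Delta=[a,b]_\rho$ with the unique irreducible subrepresentation of $\nu^b\rho\times\dotsm\times\nu^a\rho$. This is the representation $\delta\nu^s$ with $\delta$ in the discrete series and $s=\frac{a+b}{2}$, and $\Delta^\vee=[-b,-a]_{\rho^\vee}$. We call $s$ the \emph{midpoint} and $b$ the \emph{end} of $\Delta$, and we call $\Delta$ \emph{positive} if $s>0$. A positive segment satisfies
\begin{equation}
\label{eq:positive}
-b<a\leq b,\qquad\text{and in particular } b>0.
\end{equation}

A multisegment $\m$ is a finite formal sum of segments; it is positive if all of them are. Let $I(\m)$ be the product of the segments of $\m$ in order of decreasing midpoints. Unlinked segments commute \cite{Ze}, and of two linked segments the one with the larger midpoint has the larger end. Therefore
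\begin{equation}
\label{eq:order}
I(\m)\text{ is also the product in any order of decreasing ends.}
\end{equation}
The representation $I(\m)$ has a unique irreducible quotient $L(\m)$, which occurs in it with multiplicity one, and $L(\m+\m')$ is a subquotient of $L(\m)\times L(\m')$ (see \cite{Ze} and \cite[Appendix]{Ta86}).

If $\m$ is positive and $\tau$ is an irreducible tempered representation of some $G_{n_0}$, the \emph{standard module} $I(\m)\rtimes\tau$ has a unique irreducible quotient $L(\m;\tau)$. Each irreducible representation arises in this way from a unique pair $(\m,\tau)$ (see \cite{Re}, and \cite{BJ} for orthogonal groups). In Theorem \ref{thm:main}, $\m$ is given by listing its segments in any order.

Composing the contragredient with the involution of \cite[Chapter 4]{MVW} gives an exact contravariant involution $X\mapsto X^*$ on representations of finite length of $G_n$ such that
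\begin{equation}
\label{eq:MVW}
(A\rtimes X)^*\cong A^\vee\rtimes X^*,\qquad X^*\cong X\ \text{ for irreducible }X
\end{equation}
(cf.\ \cite[Lemma 2.2]{AG}). Let $X$ be irreducible. Then every irreducible quotient of $A\rtimes X$ embeds in $A^\vee\rtimes X$, and if $A\rtimes X$ is irreducible it is isomorphic to $A^\vee\rtimes X$.

\subsection{Computing Jacquet modules}
Let $\mu^*(X)$ be the sum of the semisimplifications of the $R_{P_k}(X)$, $k\geq0$. If $\mu^*(X)=\sum A\otimes\xi$, then Tadi\'c's formula \cite{Ta95,MT} reads
\begin{equation}
\label{eq:tadic}
\mu^*([a,b]_\rho\rtimes X)=\sum_{A\otimes\xi}\ \sum_{a-1\leq i\leq j\leq b}[a,i]_\rho^\vee\times[j+1,b]_\rho\times A\ \otimes\ [i+1,j]_\rho\rtimes\xi .
\end{equation}
Here $i,j\in a+\Z$, and empty segments are omitted.

If a representation $A$ of $\GL_k$ has central character $\omega_A$, we define its \emph{exponent} by $|\omega_A(z)|=|z|^{\exp A}$. The exponent is additive in products, and it is positive for a positive segment. By Casselman's criterion, $\exp A\geq0$ for every term $A\otimes\xi$ of $\mu^*(\tau)$ when $\tau$ is tempered.

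We need two standard consequences (cf.\ \cite{Ta09}).

\begin{Lem}
\label{lem:langlands}
Let $\m,\m'$ be positive, and let $\tau$ be irreducible and tempered.
\begin{enumerate}[(i)]
\item If $\pi=I(\m)\rtimes\tau$ is irreducible, then $\Hom(I(\m)\rtimes X,\pi)\cong\Hom(X,\tau)$ for every $X$ of finite length.
\item $L(\m+\m';\tau)$ is a subquotient of $I(\m)\rtimes L(\m';\tau)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $I(\m)$ be a representation of $\GL_d$. In \eqref{eq:tadic}, a positive segment $\Delta=[a,b]_\rho$ contributes
\[
-\exp\Delta+\exp[i+1,b]_\rho+\exp[j+1,b]_\rho
\]
to the exponent of the $\GL$-factor. This exceeds $-\exp\Delta$ unless $i=j=b$, in which case $\Delta$ contributes the factor $\Delta^\vee$. With Casselman's criterion we obtain:
\begin{itemize}
\item[$(\ast)$] the irreducible subquotients of $R_{P_d}(I(\m)\rtimes\tau)$ whose $\GL_d$-factor has exponent $-\exp I(\m)$ are, with multiplicities, those of $I(\m)^\vee\otimes\tau$.
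\end{itemize}

(i) Here $\Pi=I(\m)$ is irreducible. Decompose $R_{P_d}(\pi)$ under the centre of $\GL_d$. By $(\ast)$, the summand of exponent $-\exp\Pi$ is $\Pi^\vee\otimes\tau$. So \eqref{eq:MVW} and Frobenius reciprocity give
\[
\Hom(\Pi\rtimes X,\pi)\cong\Hom(\pi,\Pi^\vee\rtimes X^*)\cong\Hom(\Pi^\vee\otimes\tau,\Pi^\vee\otimes X^*)\cong\Hom(X,\tau).
\]

(ii) Put $\n=\m+\m'$. By \eqref{eq:MVW}, $L(\n;\tau)$ embeds in $L(\n)^\vee\rtimes\tau$, so $\mu^*(L(\n;\tau))$ contains $L(\n)^\vee\otimes\tau$. By $(\ast)$, no other subquotient of $I(\n)\rtimes\tau$ has this property. Likewise $\mu^*(L(\m';\tau))$ contains $L(\m')^\vee\otimes\tau$. By \eqref{eq:tadic}, $\mu^*(I(\m)\rtimes L(\m';\tau))$ then contains $I(\m)^\vee\times L(\m')^\vee\otimes\tau$, and hence $L(\n)^\vee\otimes\tau$. This suffices, because all irreducible subquotients of $I(\m)\rtimes L(\m';\tau)$ occur in $I(\n)\rtimes\tau$.
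\end{proof}

\subsection{Generic representations}
\label{subs:generic}
Fix a non-trivial additive character $\psi$ of $\F$, and suppose that $G_n$ is quasi-split. Put $t=n/2$ if $\epsilon=1$, and $t=n/2-1$ if $\epsilon=-1$. Write $W_n=E\oplus W'\oplus E'$, where $E,E'$ are isotropic with dual bases $v_1,\dotsc,v_t$ and $v_1',\dotsc,v_t'$, and $W'=(E\oplus E')^\perp$. Let $U$ be the maximal unipotent subgroup attached to the flag defined by $v_1,\dotsc,v_t$. For $t\geq1$, its generic characters are
\[
\chi(u)=\psi\Big(\sum_{i<t}c_i\langle uv_{i+1},v_i'\rangle+\langle uw,v_t'\rangle\Big),
\]
where $c_i\in\F^\times$, and where $w\in\F^\times v_t'$ if $\epsilon=1$, while $w\in W'$ is anisotropic if $\epsilon=-1$. An irreducible representation $\pi$ is \emph{generic} if $\Hom_U(\pi,\chi)\neq0$ for a generic character $\chi$.

\begin{Thm}[\cite{Mu01}; see also \cite{Ha10} for orthogonal groups]
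\label{thm:std}
An irreducible generic representation of $G_n$ is isomorphic to its standard module.
\end{Thm}

\section{Theta correspondence}
\label{sec:theta}

\subsection{Howe duality}
Let $\omega=\omega_{m,n}$ be the Weil representation of $G_n\times H_m$ attached to $\psi$, and let $l=n+\epsilon-m$. For a representation $X$ of $G_n$ of finite length, not necessarily irreducible, we define $\Theta_l(X)$ to be the space of coinvariants $(\omega\otimes X^\vee)_{G_n}$. It is characterized by the natural isomorphism
\begin{equation}
\label{eq:adj}
\Hom_{H_m}(\Theta_l(X),Y)\cong\Hom_{G_n\times H_m}(\omega,X\otimes Y)
\end{equation}
for smooth representations $Y$ of $H_m$. For irreducible $X$ it is the usual full lift. We set $\Theta_l(X)=0$ if the tower has no space of dimension $m$.

Exchanging the two groups exchanges $\chi_V$ with $\chi_W$, and $l$ with $-l$. So for $X$ and $Y$ of finite length,
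\begin{equation}
\label{eq:sym}
\Hom_{H_m}(\Theta_l(X),Y)\cong\Hom_{G_n}(\Theta_{-l}(Y),X).
\end{equation}

\begin{Thm}[Howe duality; \cite{Ku,Wa,GT}]
\label{thm:howe}
For irreducible $\pi$, the representation $\Theta_l(\pi)$ has finite length, and its maximal semisimple quotient $\theta_l(\pi)$ is irreducible or zero.
\end{Thm}

\subsection{Kudla's filtration}
Let $P_{j,i}\subset\GL_{j+i}$ be the standard parabolic subgroup with Levi factor $\GL_j\times\GL_i$.

\begin{Thm}[{\cite[Theorem 2.8]{Ku}, in the form of \cite[Theorem 5.1]{AG}}]
\label{thm:kudla}
As a representation of $\GL_k\times G_{n-2k}\times H_m$, the module $R_{P_k}(\omega_{m,n})$ has a filtration $R^0\supset\dotsb\supset R^k\supset R^{k+1}=0$ whose quotients $J^i=R^i/R^{i+1}$ are
\[
J^i=\Ind_{P_{j,i}\times G_{n-2k}\times Q_i}^{\GL_k\times G_{n-2k}\times H_m}\big(\chi_V\nu^{\frac{j-l}{2}}\otimes\Sigma_i\otimes\omega_{m-2i,n-2k}\big),\qquad j=k-i.
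\]
Here $\chi_V\nu^{(j-l)/2}$ is a character of $\GL_j$, and $\Sigma_i=C_c^\infty(\GL_i)$. The $\GL_i$-factors of $P_{j,i}$ and $Q_i$ act on $\Sigma_i$ by
\[
((g,h)f)(x)=\chi_V(\det g)\chi_W(\det h)f(g^{-1}xh).
\]
If $i$ exceeds the Witt index of $V_m$, then $J^i=0$.
\end{Thm}

\begin{Prop}
\label{prop:ind}
Let $\Pi=\Delta_1\times\dotsm\times\Delta_r$ be a product of segments, and let $X$ and $Y$ be representations of finite length of groups in the towers $(G_n)$ and $(H_m)$, respectively.
\begin{enumerate}[(i)]
\item If no $\Delta_i$ has end $\frac{l-1}{2}$, then $\Theta_l(\chi_V\Pi^\vee\rtimes X)\cong\chi_W\Pi\rtimes\Theta_l(X)$.
\item If no $\Delta_i$ has end $-\frac{l+1}{2}$, then $\Theta_{-l}(\chi_W\Pi^\vee\rtimes Y)\cong\chi_V\Pi\rtimes\Theta_{-l}(Y)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (ii) is part (i) with the groups exchanged. By induction in stages we may assume that $\Pi$ is a single segment $\Delta=[a,b]_\rho$, a representation of $\GL_k$. Put $M=\GL_k\times G_{n-2k}$. Let $Y$ now be any smooth representation of $H_m$, and put $T=\chi_V\Delta^\vee\otimes X\otimes Y$. By \eqref{eq:adj} and Frobenius reciprocity,
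\[
\Hom_{H_m}(\Theta_l(\chi_V\Delta^\vee\rtimes X),Y)\cong\Hom_{M\times H_m}(R_{P_k}(\omega),T).
\]

We claim that $\Ext^p_{M\times H_m}(J^i,T)=0$ for all $p\geq0$ and $i<k$. Put $j=k-i\geq1$. Then $J^i$ is induced, in the $\GL_k$-variable, from $\chi_V\nu^{(j-l)/2}\otimes B$ for a smooth representation $B$ of $\GL_i\times G_{n-2k}\times H_m$. Second adjointness identifies the group in question with
\[
\Ext^p\big(\chi_V\nu^{\frac{j-l}{2}}\otimes B,\ R_{\overline{P}_{j,i}}(\chi_V\Delta^\vee)\otimes X\otimes Y\big).
\]
The opposite Jacquet module $R_{\overline{P}_{j,i}}(\Delta^\vee)$ is either zero or of the form $[-b,c]_{\rho^\vee}\otimes[c+1,-a]_{\rho^\vee}$, with the first factor on $\GL_j$ \cite[\S9]{Ze}. The cuspidal support of that factor has lowest member $\nu^{-b}\rho^\vee$, whereas the cuspidal support of the character $\nu^{(j-l)/2}$ of $\GL_j$ has lowest member $\nu^{(1-l)/2}$. As $b\neq\frac{l-1}{2}$, the supports differ. So some element of the Bernstein centre of $\GL_j$ acts by $0$ on one argument of $\Ext^p$ and by $1$ on the other, and the claim follows.

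By the claim, restriction to $J^k=R^k$ is a bijection
\[
\Hom_{M\times H_m}(R_{P_k}(\omega),T)\cong\Hom_{M\times H_m}(J^k,T)\cong\Hom_{H_m}\big((J^k\otimes\chi_V\Delta\otimes X^\vee)_M,Y\big).
\]
The map $f\otimes v\mapsto\int f(x)\Delta(x^{-1})v\,dx$ identifies $(\Sigma_k\otimes\chi_V\Delta)_{\GL_k}$ with $\chi_W\Delta$. Since $M$-coinvariants commute with induction from $Q_k$ to $H_m$, we get
\[
(J^k\otimes\chi_V\Delta\otimes X^\vee)_M\cong\chi_W\Delta\rtimes\Theta_l(X).
\]
All these isomorphisms are natural in $Y$, so Yoneda's lemma finishes the proof.
\end{proof}

\section{First occurrence}
\label{sec:first}

For the rest of the paper $\m$ is a positive multisegment, $\Pi=I(\m)$, and $\pi_0$ is irreducible and tempered. The second assertion below is the first occurrence theorem \cite[Theorem 4.1]{Ba}.

\begin{Prop}
\label{prop:full}
Suppose that $\pi=\chi_V\Pi\rtimes\pi_0$ is irreducible. For $l\leq1$,
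\[
\Theta_l(\pi)\cong\chi_W\Pi\rtimes\Theta_l(\pi_0).
\]
For every odd $l$, we have $\Theta_l(\pi)\neq0$ if and only if $\Theta_l(\pi_0)\neq0$.
\end{Prop}

\begin{proof}
By \eqref{eq:MVW}, $\pi\cong\chi_V\Pi^\vee\rtimes\pi_0$. If $l\leq1$, no positive segment has end $\frac{l-1}{2}$, and Proposition \ref{prop:ind}(i) applies.

For arbitrary $l$, write $\pi=\chi_V\Delta\rtimes\pi'\cong\chi_V\Delta^\vee\rtimes\pi'$, where $\Delta$ is the first segment of $\Pi$. The ends of $\Delta$ and $\Delta^\vee$ differ, so Proposition \ref{prop:ind}(i) applies to at least one of these two expressions. Hence $\Theta_l(\pi)\neq0$ if and only if $\Theta_l(\pi')\neq0$, and we conclude by induction.
\end{proof}

For generic representations only the levels $l\leq1$ occur. This is a classical computation (cf.\ \cite{GRS,MS}), which we give in a form that covers every tower.

\begin{Prop}
\label{prop:vanish}
If $\pi$ is generic and $l\geq3$, then $\Theta_l(\pi)=0$.
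\end{Prop}

\begin{proof}
In the notation of \S\ref{subs:generic}, the condition $l\geq3$ says that $m\leq2t-2$. It suffices to show that $\Hom_U(\omega,\chi)=0$.

In the mixed model \cite[Chapter 2]{MVW}, $\omega$ consists of the locally constant, compactly supported functions $\varphi$ on $\Hom(E,V_m)$ with values in the Weil representation of the pair $(W',V_m)$. Write $x_i=x(v_i)$ for $x\in\Hom(E,V_m)$. We use three kinds of elements of $U$.
\begin{enumerate}[(a)]
\item An element $g\in U\cap\GL(E)$ acts by $(g\varphi)(x)=\varphi(x\circ g)$.
\item For $\beta\in\Hom(W',E)$ there is $u_\beta\in U$, trivial on $E$ and equal to $1+\beta$ on $W'$, which acts on the value $\varphi(x)$ through the element $x\circ\beta$ of the Heisenberg group. This action is trivial if $x\circ\beta=0$.
\item An element $z$ which is trivial on $E\oplus W'$ multiplies $\varphi(x)$ by
\[
\psi\Big(\pm\tfrac12\sum_{i,j}\langle zv_i',v_j'\rangle\langle x_i,x_j\rangle\Big),
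\]
with a sign fixed by conventions. Every $\epsilon$-symmetric matrix occurs as $(\langle zv_i',v_j'\rangle)$.
\end{enumerate}
By the localization principle \cite[\S6]{BZ}, it is enough to find, for each $x$, an element $u\in U$ which fixes $x$ and acts on the fibre at $x$ by a scalar different from $\chi(u)$.

Suppose that no element of type (c) will do. If $\epsilon=-1$, the Gram matrix $(\langle x_i,x_j\rangle)$ is then zero, so $x_1,\dotsc,x_t$ span an isotropic space, of dimension at most $m/2<t$. If $\epsilon=1$, the only non-zero entry of the Gram matrix is $\langle x_t,x_t\rangle$. So $x_1,\dotsc,x_{t-1}$ span an isotropic subspace of the non-degenerate space $x_t^\perp$, of dimension at most $(m-1)/2<t-1$. In both cases $\ker x$ contains a vector
\[
v=v_i+\sum_{j<i}a_jv_j,
\]
and $i=t$ is possible only when $\epsilon=-1$.

If $i<t$, consider the elements of type (a) which send $v_{i+1}$ to $v_{i+1}+\lambda v$, $\lambda\in\F$, and fix the other $v_j$. If $i=t$, consider the $u_\beta$ with $\beta(W')\subset\F v$. In either case these elements fix $x$ and act trivially on the fibre, while $\chi$ is non-trivial on them.
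\end{proof}

\section{The lifts}
\label{sec:lifts}

By Theorem \ref{thm:std} and Proposition \ref{prop:vanish}, Theorem \ref{thm:main} is contained in the following statement, in which $G_n$ need not be quasi-split.

\begin{Thm}
\label{thm:lifts}
Suppose that the standard module $\pi=\chi_VI(\m)\rtimes\pi_0$ is irreducible, and let $l\leq1$ be odd with $\theta_l(\pi)\neq0$. Then $\sigma_0=\theta_l(\pi_0)$ is non-zero, and:
\begin{enumerate}[(i)]
\item $\chi_WI(\m)\rtimes\sigma_0\twoheadrightarrow\theta_l(\pi)$.
\item If $\sigma_0=L(\chi_W\m_0;\tau)$, then $\theta_l(\pi)=L(\chi_W(\m+\m_0);\tau)$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of (i)]
By Proposition \ref{prop:full}, $\sigma_0\neq0$ and $\chi_WI(\m)\rtimes\sigma_0$ is a non-zero quotient of $\Theta_l(\pi)$. By Howe duality, any irreducible quotient of it is $\theta_l(\pi)$.
\end{proof}

From now on we keep the notation $\sigma_0$, $\m_0$, $\tau$, and put
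\[
e=-\tfrac{l+1}{2}.
\]
The ends excluded in parts (i) and (ii) of Proposition \ref{prop:ind} are then $-e-1$ and $e$, respectively. All we need to know about $\sigma_0$ is the next lemma, a weak form of results in \cite{Mu08,GT2,AG}.

\begin{Lem}
\label{lem:ends}
Every segment of $\m_0$ has end at most $e$.
\end{Lem}

\begin{proof}
Let $\Delta$ be a segment of $\m_0$ with the largest end, and suppose that this end exceeds $e$. By \eqref{eq:order}, $\sigma_0$ is a quotient of $\chi_W\Delta\rtimes\xi$ for some irreducible $\xi$, so it embeds in $\chi_W\Delta^\vee\rtimes\xi$. By \eqref{eq:sym} and Proposition \ref{prop:ind}(ii),
\[
0\neq\Hom(\Theta_l(\pi_0),\chi_W\Delta^\vee\rtimes\xi)\cong\Hom(\chi_V\Delta\rtimes\Theta_{-l}(\xi),\pi_0).
\]
Hence $\pi_0$ embeds in $\chi_V\Delta^\vee\rtimes\Theta_{-l}(\xi)^*$. Since $\exp\Delta^\vee<0$, Frobenius reciprocity now contradicts Casselman's criterion for $\pi_0$.
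\end{proof}

For $l=\pm1$ we have $e\leq0$, so $\m_0$ is empty and (ii) already follows from (i).

\section{Higher lifts}
\label{sec:higher}

We first treat the segments which end below $e$.

\begin{Prop}
\label{prop:irred}
In the situation of Theorem \ref{thm:lifts}, assume that every segment of $\m$ has end less than $e$. Then $\chi_WI(\m)\rtimes\sigma_0$ is irreducible, and isomorphic to $L(\chi_W(\m+\m_0);\tau)$.
\end{Prop}

\begin{proof}
By \eqref{eq:positive}, the ends of the segments of $\Pi=I(\m)$ and of their contragredients lie strictly between $-e$ and $e$. So both parts of Proposition \ref{prop:ind} apply to both $\Pi$ and $\Pi^\vee$. Put
\[
Y=\chi_W\Pi^\vee\rtimes\sigma_0 .
\]
There are two non-zero maps from $\Theta_l(\pi)$ to $Y$. Proposition \ref{prop:ind}(i), applied to $\Pi^\vee$, gives a surjection
\[
\Theta_l(\pi)=\Theta_l(\chi_V\Pi\rtimes\pi_0)\cong\chi_W\Pi^\vee\rtimes\Theta_l(\pi_0)\twoheadrightarrow Y.
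\]
Theorem \ref{thm:lifts}(i) and \eqref{eq:MVW} give a map with irreducible image,
\[
\Theta_l(\pi)\twoheadrightarrow\theta_l(\pi)\hookrightarrow Y.
\]
On the other hand,
\begin{align*}
\Hom(\Theta_l(\pi),Y)
&\cong\Hom(\Theta_{-l}(Y),\pi)&&\text{by \eqref{eq:sym}}\\
&\cong\Hom(\chi_V\Pi\rtimes\Theta_{-l}(\sigma_0),\pi)&&\text{by Proposition \ref{prop:ind}(ii)}\\
&\cong\Hom(\Theta_{-l}(\sigma_0),\pi_0)&&\text{by Lemma \ref{lem:langlands}(i)}\\
&\cong\Hom(\Theta_l(\pi_0),\sigma_0)\cong\C&&\text{by \eqref{eq:sym} and Theorem \ref{thm:howe}.}
\end{align*}
The two maps are therefore proportional, and $Y$ is irreducible. So is $Y^*\cong\chi_W\Pi\rtimes\sigma_0$, and Lemma \ref{lem:langlands}(ii) identifies it with $L(\chi_W(\m+\m_0);\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifts}(ii)]
Write $\m=\m^++\m^-$, where $\m^-$ consists of the segments with end less than $e$. By \eqref{eq:order} and Lemma \ref{lem:ends},
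\[
I(\m)\cong I(\m^+)\times I(\m^-),\qquad I(\m+\m_0)\cong I(\m^+)\times I(\m^-+\m_0).
\]
The first isomorphism shows that $\chi_VI(\m^-)\rtimes\pi_0$ is irreducible. Its lift is non-zero by Proposition \ref{prop:full}, so Proposition \ref{prop:irred} applies to $\m^-$. Together with part (i), this yields
\begin{align*}
\chi_WI(\m+\m_0)\rtimes\tau
&\cong\chi_WI(\m^+)\times\chi_WI(\m^-+\m_0)\rtimes\tau\\
&\twoheadrightarrow\chi_WI(\m^+)\rtimes L(\chi_W(\m^-+\m_0);\tau)\\
&\cong\chi_WI(\m^+)\times\chi_WI(\m^-)\rtimes\sigma_0\\
&\twoheadrightarrow\theta_l(\pi).
\end{align*}
The first term is a standard module, so $\theta_l(\pi)=L(\chi_W(\m+\m_0);\tau)$. This proves Theorem \ref{thm:lifts}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
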